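\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention*}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\relint}{relint}
\renewcommand{\Im}{\operatorname{Im}}

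\begin{document}

\title{\bfseries Angles and volumes of polytopes in constant curvature\\ from a radial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formulas of Kabluchko and Schange for the angles and volumes of boxes, acute orthocentric simplices, rectangular simplices, and asymmetric crosspolytopes in constant curvature. These families include the regular simplex, cube, and crosspolytope. The proof evaluates one Gaussian integral along a ray and averages it over the directions of an orthant. For polytopes of even dimension the radial kernel is a Hermite function, so the computation that gives the angles also gives the hyperbolic volumes, with or without ideal vertices. The Poincar\'e relation, Fourier inversion, and asymptotics of the normal distribution function are not needed.
\end{abstract}

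\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and overview}

Solid angles and non-Euclidean volumes of polytopes can seldom be computed in arbitrary dimension. The regular simplex is a classical exception, with applications to sphere packing~\cite{Rogers} and random polytopes~\cite{VS,KZ}. Recently, Kabluchko and Schange~\cite{KS} found one-dimensional integrals for the angles and volumes of four families of polytopes in every constant curvature.

Their proof takes the duality and angle theorems for orthocentric cones, and the angles of Euclidean rectangular simplices, from~\cite{KSortho}. It treats crosspolytopes by the inversion formula of Gil-Pelaez~\cite{GP}. The volumes of simplices, and through them those of crosspolytopes, come from summing angles over all faces in the Poincar\'e relation. A further approximation argument deals with ideal vertices.

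We replace these ingredients by one calculation, which has three parts.
\begin{itemize}
\item \emph{One ray.} If $R_n$ is the length of a standard Gaussian vector in $\R^n$, then
\[
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty \eee^{-\lambda y^2/2}\,\E\cos(ayR_n)\,\dd y
=\frac{\lambda^{(n-1)/2}}{(\lambda+a^2)^{n/2}},\qquad \lambda>0,\ a\in\R.
\]
The right-hand side is, in suitable coordinates, the volume density of constant curvature.
\item \emph{Negative curvature.} For odd $n$, this is an identity between two polynomials in one variable. It therefore holds for all $\lambda>-a^2$.
\item \emph{Averaging.} Averaged over an orthant, the identity gives the formulas for acute orthocentric simplices and the angles of boxes. Its antiderivative in $a$ gives the internal angles and volumes of rectangular simplices and crosspolytopes.
\end{itemize}
The external angles of the last two families are volumes of boxes. For these volumes we keep the short computation of~\cite{KS}. Beyond the standard description of the Klein model, we use only linear algebra and calculus.

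We first state the results for regular polytopes, which contain Theorems~1.1, 1.3 and~1.5 of~\cite{KS}. The general families are treated in Sections~\ref{sec:box}--\ref{sec:cross}, under the hypotheses of~\cite{KS}.

\subsection{Angles of regular polytopes}

Let $d\geq2$ and $\kappa\in\R$. As in~\cite{KS}, the symbols $\Delta_\ell^d(\kappa)$, $\Box_\ell^d(\kappa)$ and $\Diamond_\ell^d(\kappa)$ stand for the regular simplex, cube and crosspolytope of geodesic edge length $\ell$, centred at the origin of the Klein model of curvature $\kappa$. We allow every $\ell$ for which the polytope exists, including $\ell=\infty$ for the ideal polytopes when $\kappa<0$. The internal and external angles of $P$ at a face $F$ are $\beta_\kappa(F,P)$ and $\gamma_\kappa(F,P)$. Let $\xi$ be a standard normal random variable, and put
\[
\Phi(z)=\frac12+\frac1{\sqrt{2\pi}}\int_0^z\eee^{-t^2/2}\,\dd t\quad(z\in\mathbb C),
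\qquad C=\cos(\sqrt\kappa\,\ell).
\]

\begin{convention*}
We take $\sqrt{-t}=\ii\sqrt t$ for $t>0$, and $\kappa^{d/2}=(\sqrt\kappa)^d$. In particular, $C=\cosh(\sqrt{-\kappa}\,\ell)$ for $\kappa<0$. If $\ell=\infty$, a rational function of $C$ means its limit as $C\to\infty$. A \emph{face} is always a nonempty proper face other than an ideal vertex.
\end{convention*}

\begin{theorem}[Angles of regular simplices and cubes]\label{thm:A}
Let $P=\Delta_\ell^d(\kappa)$ and $c=C$, or let $P=\Box_\ell^d(\kappa)$ and $c=(C-1)/2$. At every $k$-dimensional face $F$,
\[
\gamma_\kappa(F,P)=\E\Bigg[\Phi\bigg(\sqrt{\frac{c}{1+kc}}\,\xi\bigg)^{d-k}\Bigg],
\qquad
\beta_\kappa(F,P)=\E\Bigg[\Phi\bigg(\sqrt{-\frac{c}{1+dc}}\,\xi\bigg)^{d-k}\Bigg].
\]
A simplex and a cube with the same $d$ and $c$ have isometric tangent cones, and isometric normal cones, at faces of equal dimension.
\end{theorem}

For crosspolytopes we use the notation
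\begin{equation}\label{eq:D}
D_n=\frac12-\frac{2^n}{\pi}\int_0^\infty
\Im\Bigg[\Phi\bigg(\ii\sqrt{\frac{C}{1+(d-1)C}}\,y\bigg)^n\Bigg]\eee^{-y^2/2}\,\frac{\dd y}{y}.
\end{equation}

\begin{theorem}[Angles of regular crosspolytopes]\label{thm:B}
At every $k$-dimensional face $F$ of $P=\Diamond_\ell^d(\kappa)$,
\[
\gamma_\kappa(F,P)=\frac12\,\E\Bigg[\bigg(2\Phi\bigg(\sqrt{\frac{C}{1+kC}}\,|\xi|\bigg)-1\bigg)^{d-k-1}\Bigg],
\qquad
\beta_\kappa(F,P)=D_{d-k-1}.
\]
\end{theorem}

\begin{remark}[Related literature]
For regular Euclidean simplices, the external angles are due to Ruben~\cite{Ruben} and Hadwiger~\cite{Hadwiger}, and the internal angles to Rogers~\cite{Rogers} and Vershik and Sporyshev~\cite{VS}. Closely related orthant probabilities appear in~\cite{Steck,KZ}. Rogers uses a device that he credits to H.~E.~Daniels: a square in a Gaussian exponent is linearized by an auxiliary integration. The case $\lambda>0$ of Proposition~\ref{prop:avg}(a) is this device in polar coordinates. Euclidean crosspolytopes were studied by Betke and Henk~\cite{BH} and by Kabluchko and Seidel~\cite{KSeidel}.
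\end{remark}

\subsection{Riemannian volumes}

Write $\omega_n=2\pi^{n/2}/\Gamma(n/2)$ for the area of the unit sphere in $\R^n$.

\begin{theorem}[Volumes of regular polytopes]\label{thm:C}
Let $\kappa\neq0$. For the simplex and the cube, put $\theta=\sqrt{-c/(1+dc)}$ with $c$ as in Theorem~\ref{thm:A}, so that $\theta=\ii/\sqrt d$ in the ideal case. Then
\begin{align}
\Vol_{d,\kappa}\big(\Delta_\ell^d(\kappa)\big)
&=\frac{\omega_{d+1}}{2\kappa^{d/2}}\,\E\big[\Phi(\theta\xi)^{d+1}+\Phi(-\theta\xi)^{d+1}\big]
&&\text{for even }d,\label{eq:volS}\\
\Vol_{d,\kappa}\big(\Box_\ell^d(\kappa)\big)
&=\frac{\omega_{d+1}}{2\kappa^{d/2}}\,\E\big[(2\Phi(\theta|\xi|)-1)^d\big]
&&\text{for all }d,\label{eq:volB}\\
\Vol_{d,\kappa}\big(\Diamond_\ell^d(\kappa)\big)
&=\frac{\omega_{d+1}}{\kappa^{d/2}}\,D_d
&&\text{for even }d.\label{eq:volX}
\end{align}
All these integrals converge absolutely.
\end{theorem}

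\begin{remark}[Related literature]
The volumes of regular hyperbolic cubes were computed by Marshall~\cite{Marshall}. Passing from spherical to hyperbolic volumes by continuation of a parameter is an old idea; see Coxeter~\cite{Coxeter}. The closest work in this direction is~\cite{KSvol}. There, a spherical formula for orthocentric simplices is continued through complex curvatures, which leads to an oscillatory contour integral valid in odd dimensions too. In our proof the change of sign takes place on a single ray, where only polynomials are involved. Formulas~\eqref{eq:volS} and~\eqref{eq:volX} resemble the internal angles with $k=-1$, in line with the known view of normalized volume as the angle at the empty face~\cite[Section~4.2]{Camenga}.
\end{remark}

\section{Background}

\subsection{Klein model}

The model is the set $\B^d(\kappa)=\{x\in\R^d:1+\kappa\|x\|^2>0\}$ with the metric
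\[
g_x(u,v)=\frac{\langle u,v\rangle}{1+\kappa\|x\|^2}-\frac{\kappa\langle x,u\rangle\langle x,v\rangle}{(1+\kappa\|x\|^2)^2};
\]
see~\cite[Section~6.1]{Ratcliffe} for $\kappa=-1$. Its polytopes are the Euclidean polytopes contained in the closure $\bar\B^d(\kappa)$, and a vertex on the boundary is called ideal. Two points $v,v'\in\B^d(\kappa)$ of equal norm at geodesic distance $\ell$ satisfy
\begin{equation}\label{eq:dist}
\cos(\sqrt\kappa\,\ell)=\frac{1+\kappa\langle v,v'\rangle}{1+\kappa\|v\|^2}.
\end{equation}
The volume of a set $B$, and its normalized volume, are
\[
\Vol_{d,\kappa}(B)=\int_B\frac{\dd x}{(1+\kappa\|x\|^2)^{(d+1)/2}},
\qquad
V_{d,\kappa}(B)=\frac{\kappa^{d/2}}{\omega_{d+1}}\Vol_{d,\kappa}(B).
\]

\subsection{Tangent and normal cones}

Let $F$ be a face of a $d$-dimensional polytope $P\subseteq\bar\B^d(\kappa)$, and fix any $x\in\relint F\cap\B^d(\kappa)$. The tangent cone at $F$ is the positive hull $\pos(P-x)$. The normal cone is its polar with respect to $g_x$.

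Multiplying out the matrices shows that, whenever $1+r\|\tau\|^2>0$,
\begin{equation}\label{eq:inv}
(I+r\tau\tau^\T)^{-1}=I+r^*\tau\tau^\T,\qquad r^*:=-\frac{r}{1+r\|\tau\|^2}.
\end{equation}
Rescaling a scalar product affects neither polarity nor the isometry type of a cone. We may therefore work with $(1+\kappa\|x\|^2)g_x$, whose matrix is $(I+\kappa xx^\T)^{-1}$. For this scalar product, the linear form $\langle\nu,\cdot\rangle$ is represented by the vector $\hat\nu=(I+\kappa xx^\T)\nu$, and the product of $\hat\nu$ and $\hat\nu'$ equals
\begin{equation}\label{eq:gram}
\langle\nu,\nu'\rangle+\kappa\langle\nu,x\rangle\langle\nu',x\rangle.
\end{equation}
This observation is also the starting point of~\cite[Proposition~2.4]{KS}.

\subsection{Solid angles}

The solid angle $\alpha(K)$ of a cone $K$ is the fraction of the unit ball of its linear hull that it occupies. The angles $\beta_\kappa(F,P)$ and $\gamma_\kappa(F,P)$ are the solid angles of the tangent and normal cones with respect to $g_x$.

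Let $\Sp_+^{n-1}$ be the set of unit vectors in $(0,\infty)^n$, with surface measure $\dd u$. If $K$ is spanned by $n$ linearly independent vectors with Gram matrix $M$, then computing the volume of $\{z\in(0,\infty)^n:\langle z,Mz\rangle\leq1\}$ in polar coordinates gives
\begin{equation}\label{eq:angleM}
\alpha(K)=\frac{\sqrt{\det M}}{\omega_n}\int_{\Sp_+^{n-1}}\langle u,Mu\rangle^{-n/2}\,\dd u.
\end{equation}
On a hyperplane of $\R^{n+1}$ at distance $\delta>0$ from the origin, the central projection $u=z/\|z\|$ satisfies
\begin{equation}\label{eq:proj}
\dd u=\delta\,\|z\|^{-n-1}\,\dd z.
\end{equation}
For an $n$-dimensional polyhedron $B\subseteq\R^n$, let $\cone(B)$ be the closure of $\pos(\{1\}\times B)$. Taking $z=(1,\sqrt\lambda\,x)$ in~\eqref{eq:proj}, we get
\begin{equation}\label{eq:coneV}
\alpha\big(\cone(\sqrt\lambda\,B)\big)=V_{n,\lambda}(B),\qquad\lambda>0.
\end{equation}
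In particular, $V_{n,\lambda}(\R^n)=1/2$.

\section{The radial identity}

\subsection{One ray}

Let $R_n$ be the length of a standard Gaussian vector in $\R^n$, $n\geq1$. Its density is $\omega_n(2\pi)^{-n/2}t^{n-1}\eee^{-t^2/2}$ for $t>0$. Rescaling $t$ gives
\begin{equation}\label{eq:chi}
\E\,\eee^{-bR_n^2/2}=(1+b)^{-n/2},\qquad b>-1.
\end{equation}

\begin{lemma}[Radial identity]\label{lem:ray}
Let $\lambda\in\R$, let $a$ be real or purely imaginary, and suppose that $q:=\lambda+a^2>0$.
\begin{itemize}
\item[(a)] If $\lambda>0$ or $n$ is odd, then
\begin{equation}\label{eq:cos}
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty\eee^{-\lambda y^2/2}\,\E\cos(ayR_n)\,\dd y=\frac{\lambda^{(n-1)/2}}{q^{n/2}}.
\end{equation}
\item[(b)] Let $a>0$. If $\lambda>0$ or $n$ is even, then
\begin{equation}\label{eq:sin}
\frac12-\frac1\pi\int_0^\infty\eee^{-\lambda y^2/2}\,\E\sin(ayR_n)\,\frac{\dd y}{y}
=\frac{\omega_n}{\omega_{n+1}}\int_0^{1/a}\frac{\lambda^{n/2}\,t^{n-1}\,\dd t}{(1+\lambda t^2)^{(n+1)/2}}.
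\end{equation}
\end{itemize}
For $\lambda\leq0$, the integrands on the left have $L^1$-norms at most $c_n|a|^{n-1}q^{-n/2}$ and $c_n|a|^{n-1}q^{-(n-1)/2}$, respectively, where $c_n$ depends only on $n$.
\end{lemma}

\begin{proof}
\emph{The case $\lambda>0$.} In~\eqref{eq:cos}, the cosine is bounded or positive, so we may integrate over $y$ first. The result is $\lambda^{-1/2}\,\E\,\eee^{-a^2R_n^2/(2\lambda)}$, and~\eqref{eq:chi} proves~(a).

The densities of $R_n$ and $R_{n+1}$ show that $\E[R_nf(R_n)]=\sqrt{2\pi}\,(\omega_n/\omega_{n+1})\,\E f(R_{n+1})$ for bounded $f$. Hence, by~(a) with $n+1$ in place of $n$, both sides of~\eqref{eq:sin} have derivative $-(\omega_n/\omega_{n+1})\lambda^{n/2}q^{-(n+1)/2}$ in $a$. As $a\downarrow0$, the left side tends to $1/2$ and the right side to $V_{n,\lambda}(\R^n)=1/2$. This proves~(b).

\smallskip\noindent
\emph{The case $\lambda\leq0$.} Now $a$ is real, and we may take $a>0$. Under the parity assumptions, $t^{n-1}\cos(zt)$ in~(a) and $t^{n-1}\sin(zt)$ in~(b) are even in $t$. So $\E\cos(zR_n)$ in~(a), and $\E\sin(zR_n)$ in~(b), is a constant multiple of
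\[
\int_{-\infty}^\infty t^{n-1}\eee^{\ii zt-t^2/2}\,\dd t
=\sqrt{2\pi}\,\Big(-\ii\frac{\dd}{\dd z}\Big)^{n-1}\eee^{-z^2/2}.
\]
It therefore equals $H(z)\eee^{-z^2/2}$ for a polynomial $H$ of degree $n-1$, with $H(0)=0$ in~(b). Put $w=a/\sqrt q$. Substitute $z=\sqrt q\,y$ on the left-hand sides, and $v=(1+\lambda t^2)^{-1/2}$ on the right of~\eqref{eq:sin}. For every $\lambda>-a^2$, the two claims become
\begin{align*}
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty H(wz)\,\eee^{-z^2/2}\,\dd z&=(1-w^2)^{(n-1)/2}&&(n\text{ odd}),\\
\frac12-\frac1\pi\int_0^\infty H(wz)\,\eee^{-z^2/2}\,\frac{\dd z}{z}&=\frac{\omega_n}{\omega_{n+1}}\int_w^1(1-v^2)^{n/2-1}\,\dd v&&(n\text{ even}),
\end{align*}
where a factor $q^{-1/2}$ has been cancelled in the first line. All four expressions are polynomials in $w$. The equalities hold for $0<w<1$ by the case $\lambda>0$, and hence for all $w$. Finally, $\lambda\leq0$ means $w\geq1$, so bounding $H(wz)$ term by term gives the norm estimates.
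\end{proof}

\subsection{Averaging over an orthant}

For $z\in\mathbb C$ we have $(2\pi)^{-1/2}\int_0^\infty\eee^{zt-t^2/2}\,\dd t=\eee^{z^2/2}\Phi(z)$, since both sides solve $f'=zf+(2\pi)^{-1/2}$ with $f(0)=1/2$. Let $\tau\in(0,\infty)^n$. Integrating $(2\pi)^{-n/2}\eee^{z\langle\tau,x\rangle-\|x\|^2/2}$ over $(0,\infty)^n$, once in Cartesian and once in polar coordinates, we obtain
\begin{equation}\label{eq:polar}
\eee^{z^2\|\tau\|^2/2}\prod_{j=1}^n\Phi(\tau_jz)=\frac1{\omega_n}\int_{\Sp_+^{n-1}}\E\,\eee^{z\langle\tau,u\rangle R_n}\,\dd u.
\end{equation}
We abbreviate $\psi(t)=\eee^{-t^2/2}\Phi(\ii t)$.

\begin{proposition}[Orthant averages]\label{prop:avg}
Let $\tau\in(0,\infty)^n$. The following formulas hold, with absolutely convergent integrals.
\begin{itemize}
\item[(a)] Let $r\in\R$ and $\lambda=1+r\|\tau\|^2$. Suppose that $\lambda>0$, or that $n\geq3$ is odd and $\lambda-r\tau_j^2\geq0$ for all $j$. Then
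\begin{equation}\label{eq:avgA}
\frac1{\omega_n}\int_{\Sp_+^{n-1}}\frac{\lambda^{(n-1)/2}\,\dd u}{(\lambda-r\langle\tau,u\rangle^2)^{n/2}}
=\frac12\,\E\bigg[\prod_{j=1}^n\Phi(\sqrt r\,\tau_j\xi)+\prod_{j=1}^n\Phi(-\sqrt r\,\tau_j\xi)\bigg].
\end{equation}
For $\lambda>0$, the right-hand side equals $\E\prod_{j}\Phi(\sqrt r\,\tau_j\xi)$.
\item[(b)] Suppose that $\lambda>0$, or that $n$ is even and $\lambda+\tau_j^2\geq0$ for all $j$. Then
\begin{equation}\label{eq:avgB}
V_{n,\lambda}\bigg(\conv\Big(0,\frac{e_1}{\tau_1},\ldots,\frac{e_n}{\tau_n}\Big)\bigg)
=\frac1{2^{n+1}}-\frac1\pi\int_0^\infty\eee^{-\lambda y^2/2}\,\Im\prod_{j=1}^n\psi(\tau_jy)\,\frac{\dd y}{y}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Put $\sigma=\sqrt{-r}\,\tau$ in~(a) and $\sigma=\tau$ in~(b). Apply the corresponding part of Lemma~\ref{lem:ray} with $a=\sum_j\sigma_ju_j$, integrate over $\Sp_+^{n-1}$ against $\dd u/\omega_n$, and interchange the integrals over $u$ and $y$. In~(a), formula~\eqref{eq:polar} with $z=\pm\sqrt r\,y$ gives~\eqref{eq:avgA}. In~(b), use~\eqref{eq:polar} with $z=\ii y$, and note that the simplex meets the ray through $u$ in a segment of length $1/a$. This gives~\eqref{eq:avgB}.

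We must check that $q=\lambda+a^2>0$ and that Fubini's theorem applies. If $r>0$ in~(a), then $q\geq1$ and the integrand is positive. In the other cases with $\lambda>0$, the number $a$ is real, $q\geq\lambda$, and the integrand is $O(\eee^{-\lambda y^2/2})$ uniformly in $u$. If $\lambda\leq0$, then $\sigma_j>0$ and $\lambda+\sigma_j^2\geq0$ for all $j$, so
\[
q=\sum_j(\lambda+\sigma_j^2)u_j^2+\sum_{i\neq j}\sigma_i\sigma_ju_iu_j\geq\sum_{i\neq j}\sigma_i\sigma_ju_iu_j>0.
\]
Where $u_n$ is the largest coordinate of $u$, we have $q\geq\mathrm{const}\cdot(u_1+\cdots+u_{n-1})$ and $\dd u\leq\sqrt n\,\dd u_1\cdots\dd u_{n-1}$. The same holds for the other coordinates, so $q^{-p}$ is integrable for $0<p<n-1$. The norm estimates in Lemma~\ref{lem:ray} require $p=n/2$ with $n\geq3$ in~(a), and $p=(n-1)/2$ with $n\geq2$ in~(b). Both lie in this range.

For the last assertion of~(a), each product is bounded by $1$ if $r\geq0$, and by $\eee^{(1-\lambda)\xi^2/2}$ if $r<0$, by~\eqref{eq:polar}. Thus for $\lambda>0$ the products are separately integrable, and their expectations agree by the symmetry of $\xi$.
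\end{proof}

\subsection{Orthocentric cones}

For $\tau\in(0,\infty)^n$ and $1+r\|\tau\|^2>0$, let $K(r;\tau)$ be a cone spanned by $n$ vectors with Gram matrix $I+r\tau\tau^\T$. It is an orthant if $r=0$. Otherwise it is the orthocentric cone denoted by $C_n(1/r;\tau_1^2,\ldots,\tau_n^2;1,\ldots,1)$ in~\cite{KSortho,KS}.

\begin{definition}[Type of a face]
Let $r\in\R$ and $\tau\in(0,\infty)^n$. A face of codimension $n$ has \emph{type} $(r;\tau)$ if it lies in exactly $n$ facets, and these can be described by inequalities $\langle\nu_j,\cdot\rangle\leq b_j$ with
\[
\langle\nu_i,\nu_j\rangle+\kappa b_ib_j=\delta_{ij}+r\tau_i\tau_j,\qquad 1\leq i,j\leq n.
\]
\end{definition}

\begin{corollary}[Angles at a face of given type]\label{cor:type}
Let $F$ have type $(r;\tau)$. Then $1+r\|\tau\|^2>0$. With $r^*$ as in~\eqref{eq:inv}, the normal cone is isometric to $K(r;\tau)$, the tangent cone is isometric to $\R^{d-n}\oplus K(r^*;\tau)$, and
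\[
\beta_\kappa(F,P)=\E\prod_{j=1}^n\Phi(\sqrt r\,\tau_j\xi),\qquad
\gamma_\kappa(F,P)=\E\prod_{j=1}^n\Phi(\sqrt{r^*}\,\tau_j\xi).
\]
\end{corollary}

\begin{proof}
The tangent cone is $\{u:\langle\nu_j,u\rangle\leq0\text{ for all }j\}$, so the normal cone is spanned by the linearly independent vectors $\hat\nu_j$. By~\eqref{eq:gram}, their Gram matrix is $I+r\tau\tau^\T$. Its determinant $\lambda=1+r\|\tau\|^2$ is therefore positive. The polar of this cone within its linear hull is spanned by the negatives of the dual basis vectors, whose Gram matrix is the inverse $M=I+r^*\tau\tau^\T$. We have $\det M=1/\lambda$ and $\langle u,Mu\rangle=(\lambda-r\langle\tau,u\rangle^2)/\lambda$ for $\|u\|=1$. Hence~\eqref{eq:angleM} identifies $\alpha(K(r^*;\tau))$ with~\eqref{eq:avgA}, which gives the internal angle. Exchanging $r$ and $r^*$ gives the external angle.
\end{proof}

If $n=d-k$, $\tau=(1,\ldots,1)$ and $r=-c/(1+dc)$, then $r^*=c/(1+kc)$. So Theorem~\ref{thm:A} will follow once we know that
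\begin{equation}\label{eq:goal}
\text{every face of the regular simplex or cube has type }\Big(-\frac{c}{1+dc};\,1,\ldots,1\Big).
\end{equation}

\section{Angles and volumes of boxes}\label{sec:box}

\subsection{General boxes}

Let $P=\prod_{j=1}^d[-\tau_j^-,\tau_j^+]\subseteq\bar\B^d(\kappa)$ with $\tau_j^\pm>0$. Up to permutations and reflections of the coordinates, every face is of the form $F=\{x\in P:x_j=\tau_j^+\text{ for }j\leq n\}$. Together with Corollary~\ref{cor:type}, the next statement gives Theorems~3.1 and~3.2 of~\cite{KS}.

\begin{theorem}[Angles and volumes of boxes]\label{thm:box}
The face $F$ has type $(\kappa;\tau_1^+,\ldots,\tau_n^+)$. For $\kappa\neq0$,
\begin{equation}\label{eq:box}
V_{d,\kappa}(P)=\frac1{\sqrt{2\pi}}\int_0^\infty\prod_{j=1}^d\Big(\Phi(\tau_j^+\sqrt\kappa\,y)-\Phi(-\tau_j^-\sqrt\kappa\,y)\Big)\eee^{-y^2/2}\,\dd y.
\end{equation}
If $\kappa>0$, this formula also holds for $d=1$ and for infinite $\tau_j^-$, with $\Phi(-\infty)=0$.
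\end{theorem}

\begin{proof}
For the type, take $\nu_j=e_j$ and $b_j=\tau_j^+$. For the volume we argue as in~\cite{KS}. By~\eqref{eq:chi} and Tonelli's theorem,
\[
\Vol_{d,\kappa}(P)=\E\int_P\eee^{-\kappa\|x\|^2R_{d+1}^2/2}\,\dd x
=\frac{\omega_{d+1}}{\sqrt{2\pi}}\int_0^\infty\prod_{j=1}^d\bigg(\frac{y}{\sqrt{2\pi}}\int_{-\tau_j^-}^{\tau_j^+}\eee^{-\kappa y^2t^2/2}\,\dd t\bigg)\eee^{-y^2/2}\,\dd y.
\]
Multiplied by $\sqrt\kappa$, the $j$th factor becomes the $j$th factor in~\eqref{eq:box}. The integral converges because the volume is finite: near an ideal vertex $v$ we have $1+\kappa\|x\|^2\geq\mathrm{const}\cdot\|x-v\|$ on $P$, and $(d+1)/2<d$.
\end{proof}

\subsection{Example: Cubes}

Let $P=[-t,t]^d$. Every face has type $(\kappa t^2;1,\ldots,1)$. If $P$ is not ideal, then~\eqref{eq:dist} gives $c=(C-1)/2=-\kappa t^2/(1+d\kappa t^2)$, that is, $\kappa t^2=-c/(1+dc)$. If $P$ is ideal, then $\kappa t^2=-1/d$, which is the limiting value. This proves~\eqref{eq:goal} for the cube, and~\eqref{eq:box} becomes~\eqref{eq:volB}.

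\section{Angles and volumes of acute orthocentric simplices}\label{sec:simplex}

\subsection{Setting}

Let $\tau=(\tau_0,\ldots,\tau_d)\in(0,\infty)^{d+1}$ and $s=\|\tau\|^2$. The acute orthocentric simplex with these parameters is $P=\conv(v_0,\ldots,v_d)\subseteq\R^d$, where $\langle v_i,v_j\rangle=\delta_{ij}/\tau_j^2-1/s$. These products determine $P$ up to an orthogonal map. We may thus identify $\R^d$ with $\tau^\perp\subseteq\R^{d+1}$ and take $v_j=e_j/\tau_j-\tau/s$, so that
\[
P=\{x\in\tau^\perp:x_j+\tau_j/s\geq0\text{ for }j=0,\ldots,d\}.
\]
We assume that $P\subseteq\bar\B^d(\kappa)$.

\subsection{Angles, and volumes in even dimension}

Theorems~4.1 and~4.3 of~\cite{KS} follow from Corollary~\ref{cor:type} and the next statement.

\begin{theorem}[Angles and volumes of acute orthocentric simplices]\label{thm:simplex}
Put $r=(\kappa-s)/s^2$. The face $\conv(v_0,\ldots,v_k)$ has type $(r;\tau_{k+1},\ldots,\tau_d)$. If $d$ is even and $\kappa\neq0$, then
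\begin{equation}\label{eq:simplex}
V_{d,\kappa}(P)=\frac12\,\E\bigg[\prod_{j=0}^d\Phi(\sqrt r\,\tau_j\xi)+\prod_{j=0}^d\Phi(-\sqrt r\,\tau_j\xi)\bigg].
\end{equation}
\end{theorem}

\begin{proof}
On $\tau^\perp$ we have $x_j=\langle\tau_jv_j,x\rangle$. So the facets containing the face are given by $\nu_j=-\tau_jv_j$ and $b_j=\tau_j/s$ for $j>k$. These satisfy $\langle\nu_i,\nu_j\rangle+\kappa b_ib_j=\delta_{ij}+r\tau_i\tau_j$.

For the volume, put $\lambda=1+rs=\kappa/s$ and parametrize the interior of $P$ by $x+\tau/s=u/\langle\tau,u\rangle$ with $u\in\Sp_+^d$. Then $\|x\|^2=\langle\tau,u\rangle^{-2}-1/s$. Using~\eqref{eq:proj} with $\delta=1/\sqrt s$, we find
\[
1+\kappa\|x\|^2=\frac{s\,(\lambda-r\langle\tau,u\rangle^2)}{\langle\tau,u\rangle^2},
\qquad
\dd x=\frac{\sqrt s\,\dd u}{\langle\tau,u\rangle^{d+1}}.
\]
Hence $V_{d,\kappa}(P)$ is the left-hand side of~\eqref{eq:avgA} with $n=d+1$. The vertex $v_j$ corresponds to $u=e_j$, so $v_j\in\bar\B^d(\kappa)$ means $\lambda-r\tau_j^2\geq0$. Thus Proposition~\ref{prop:avg}(a) applies.
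\end{proof}

\subsection{Example: Regular simplices}

Let all $\tau_j$ equal $t$, so that $s=(d+1)t^2$. Every face has type $(rt^2;1,\ldots,1)$. If $P$ is not ideal, then~\eqref{eq:dist} gives $C=(s-\kappa)/(s+d\kappa)$, and therefore
\[
rt^2=\frac{\kappa-s}{(d+1)s}=-\frac{C}{1+dC}.
\]
If $P$ is ideal, then $s=-d\kappa$ and $rt^2=-1/d$. This proves~\eqref{eq:goal} for the simplex and completes the proof of Theorem~\ref{thm:A}. Moreover, \eqref{eq:simplex} becomes~\eqref{eq:volS}.

\section{Angles and volumes of rectangular simplices and asymmetric crosspolytopes}\label{sec:cross}

\subsection{Setting}

Let $\tau_1^+,\ldots,\tau_d^+\in(0,\infty)$, and let $\tau_1^-,\ldots,\tau_d^-\in(0,\infty]$ be all finite or all infinite. The polytope
\[
P=\conv\{e_j/\tau_j^+,\,-e_j/\tau_j^-:j=1,\ldots,d\}
\]
is an asymmetric crosspolytope in the first case and a rectangular simplex in the second. We assume that $P\subseteq\bar\B^d(\kappa)$. Note that $P=\{x:\sum_jh_j(x_j)\leq1\}$, where $h_j(t)=\tau_j^+t$ for $t\geq0$ and $h_j(t)=\tau_j^-|t|$ for $t<0$.

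For $J\subseteq\{1,\ldots,d\}$, let $P_J=P\cap\R^J$. Its polar set $\{v\in\R^J:\langle v,z\rangle\leq1\text{ for all }z\in P_J\}$ is the possibly unbounded box $B_J=\{v\in\R^J:-\tau_j^-\leq v_j\leq\tau_j^+\}$. With the convention $\psi(\infty\cdot y)=0$ for all $y\geq0$, put
\[
\varphi_J(y)=\prod_{j\in J}\big(\psi(\tau_j^+y)+\psi(\tau_j^-y)\big),
\qquad
W_J(\lambda)=\frac{\varphi_J(0)}2-\frac1\pi\int_0^\infty\eee^{-\lambda y^2/2}\,\Im\varphi_J(y)\,\frac{\dd y}{y}.
\]
Here $\varphi_J(0)$ equals $1$ for a crosspolytope and $2^{-|J|}$ for a rectangular simplex.

\subsection{Angles, and volumes in even dimension}

A $k$-dimensional face of a rectangular simplex that contains $0$ has type $(0;1,\ldots,1)$, since $\nu_j=-e_j$ and $b_j=0$. Both of its angles are therefore $2^{k-d}$. Every other face in either family is, up to permutations and reflections of the coordinates, of the form
\[
F=\conv(e_1/\tau_1^+,\ldots,e_{k+1}/\tau_{k+1}^+).
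\]
The next statement thus gives Theorems~6.1, 6.3, 8.1 and~8.2 of~\cite{KS}.

\begin{theorem}[Angles and volumes of rectangular simplices and crosspolytopes]\label{thm:cross}
Put $J=\{k+2,\ldots,d\}$ and $\lambda=\kappa+\sum_{j\leq k+1}(\tau_j^+)^2$.
\begin{itemize}
\item[(a)] We have $\lambda>0$. The tangent cone at $F$ is isometric to $\R^k\oplus\cone(\sqrt\lambda\,P_J)$, and the normal cone is isometric to $\cone(B_J/\sqrt\lambda)$.
\item[(b)] The angles at $F$ are $\beta_\kappa(F,P)=W_J(\lambda)$ and
\[
\gamma_\kappa(F,P)=\frac1{\sqrt{2\pi}}\int_0^\infty\prod_{j\in J}\bigg(\Phi\Big(\frac{\tau_j^+y}{\sqrt\lambda}\Big)-\Phi\Big(-\frac{\tau_j^-y}{\sqrt\lambda}\Big)\bigg)\eee^{-y^2/2}\,\dd y.
\]
\item[(c)] If $d$ is even and $\kappa\neq0$, then $V_{d,\kappa}(P)=W_{\{1,\ldots,d\}}(\kappa)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Proof of (a).} Let $f(u)=\sum_{j\leq k+1}\tau_j^+u_j$. The base point $x\in\relint F$ satisfies $f(x)=1$, $x_j>0$ for $j\leq k+1$, and $x_j=0$ for $j\in J$. So the tangent cone is
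\[
\Big\{u:f(u)+\sum_{j\in J}h_j(u_j)\leq0\Big\}.
\]
By~\eqref{eq:gram}, the linear forms $f$ and $u_j$, $j\in J$, have Gram matrix $\operatorname{diag}(\lambda,1,\ldots,1)$. Hence $\lambda>0$, and $u_0:=-f(u)/\sqrt\lambda$ and $u_j$, $j\in J$, are part of an orthonormal coordinate system. In these coordinates the tangent cone is $\{\sum_{j\in J}h_j(u_j)\leq\sqrt\lambda\,u_0\}$, as claimed. Its polar consists of the points $(-v_0,v)\in\R\times\R^J$ with $\sqrt\lambda\,\langle v,z\rangle\leq v_0$ for all $z\in P_J$. This is a mirror image of $\cone(B_J/\sqrt\lambda)$.

\smallskip\noindent
\emph{Proof of (b) and (c).} If $J$ is empty, both angles are $1/2$, in agreement with the formulas. Let $n=|J|\geq1$. By~(a) and~\eqref{eq:coneV},
\[
\gamma_\kappa(F,P)=V_{n,1/\lambda}(B_J),\qquad\beta_\kappa(F,P)=V_{n,\lambda}(P_J).
\]
The first quantity is given by~\eqref{eq:box}. For the second we dissect as in~\cite{KS}: the coordinate hyperplanes cut $P_J$ into mirror images of rectangular simplices, one for each choice of finite parameters $\tau_j\in\{\tau_j^+,\tau_j^-\}$, $j\in J$, indexed by their signs. Summing~\eqref{eq:avgB} over these choices gives $V_{n,\lambda}(P_J)=W_J(\lambda)$. The same sum with $J=\{1,\ldots,d\}$ and $\lambda=\kappa$ proves~(c), because $P\subseteq\bar\B^d(\kappa)$ means that $\kappa+(\tau_j^\pm)^2\geq0$ for all $j$.
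\end{proof}

\subsection{Example: Regular crosspolytopes}

Let all $\tau_j^\pm$ equal $t$. If $|J|=n$ and $\lambda=\kappa+(d-n)t^2$, then
\[
\eee^{-\lambda y^2/2}\varphi_J(y)=2^n\eee^{-(\kappa+dt^2)y^2/2}\,\Phi(\ii ty)^n.
\]
If $P$ is not ideal, then~\eqref{eq:dist} gives $C=t^2/(t^2+\kappa)$, and therefore
\[
\frac{t^2}{\kappa+(k+1)t^2}=\frac{C}{1+kC},\qquad\frac{t^2}{\kappa+dt^2}=\frac{C}{1+(d-1)C}.
\]
If $P$ is ideal, then $t^2=-\kappa$, and the two ratios take their limiting values $1/k$ and $1/(d-1)$. Rescaling $y$ by $\sqrt{\kappa+dt^2}$ turns $W_J(\lambda)$ into the integral $D_n$ of~\eqref{eq:D}. Now Theorem~\ref{thm:cross}(b), with $n=d-k-1$, is Theorem~\ref{thm:B}. Theorem~\ref{thm:cross}(c), with $n=d$, is~\eqref{eq:volX}. This completes the proof of Theorem~\ref{thm:C}.

\end{document}
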